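# A short construction of critical Brownian multiplicative chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Jego's theorem on the critical multiplicative chaos of planar Brownian local times. It covers the derivative normalisation, the Seneta–Heyde normalisation and the limit from the subcritical phase, together with positivity, infinite mean and absence of atoms. We compare each scale with the next and show that the errors are summable. The three limits are then one estimate applied to three odd solutions of the heat equation. No two-point function is computed.

## 1. Introduction

Let $D\subset\mathbb R^2$ be a bounded simply connected domain, $B$ a planar Brownian motion started at $x_0\in D$, and $\tau$ its exit time from $D$. Write $D(x,\varepsilon)$ for a disc. The local time of its boundary up to time $\sigma$ is
$$L_{x,\varepsilon}(\sigma)=\lim_{\eta\downarrow0}\frac1{2\eta}\int_0^\sigma \mathbf 1\{\varepsilon-\eta\le |B_u-x|\le\varepsilon+\eta\}\,du .$$
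We index scales by the real parameter $t=\log(1/\varepsilon)$ and put
$$\ell_{x,t}=e^tL_{x,e^{-t}},\qquad X_t(x)=\sqrt{\ell_{x,t}(\tau)},\qquad Y_t(x)=2t-X_t(x).$$
We take a jointly measurable version; by Fubini's theorem the choice is immaterial. Define measures on $D$ by
$$m_t^\gamma(dx)=\sqrt t\,e^{\gamma X_t-\gamma^2t/2}dx,\qquad m_t(dx)=t\,e^{2X_t-2t}dx,\qquad \mu_t(dx)=\sqrt t\,Y_t\,e^{2X_t-2t}dx .$$

**Theorem** (Jego [11, Theorems 1.1 and 1.2]). *There is a random finite positive measure $\mu$ on $D$ such that the following limits hold in probability, for every bounded Borel function $f$.*

*(a) As $t\to\infty$, $\mu_t(f)\to\mu(f)$, and the mass of the negative part of $\mu_t$ tends to $0$.*

*(b) As $t\to\infty$, $m_t(f)\to\sqrt{2/\pi}\,\mu(f)$.*

*(c) For $\gamma\in[3/2,2)$ there is a random measure $m^\gamma$ with $m^\gamma_t(f)\to m^\gamma(f)$. As $\gamma\uparrow2$, $(2-\gamma)^{-1}m^\gamma(f)\to2\mu(f)$.*

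*Moreover $\mathbb E\mu(D)=\infty$, and almost surely $\mu(D)>0$ and $\mu$ has no atoms.*

Taking $f$ in a countable convergence-determining family gives convergence in probability for the weak topology on $D$.

In [11], $L_{x,\varepsilon}$ is set to zero when the circle is not contained in $D$. This lowers $X_t(x)$ only within distance $e^{-t}$ of $\partial D$, where we use only upper bounds on $X_t(x)$. The proof therefore covers both conventions.

### Previous work

The subcritical measures were constructed by Bass, Burdzy and Khoshnevisan [4] for $\gamma<1$, and by Aïdékon, Hu and Shi [1] and Jego [10] for all $\gamma<2$. The critical theorem has earlier analogues for branching random walk [2, 14] and for Gaussian fields [3, 7, 8]. Boutaud and Maillard [5] and Lacoin [12] gave simpler proofs in those settings. Their proofs use the branching property or independent Gaussian increments, and local times have neither.

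To my knowledge, the only proof for Brownian local times is the original one [11]. It uses:

- an auxiliary field of Bessel bridges;
- two layers of good events, and a preliminary one for annuli;
- repulsion estimates for curved barriers;
- uniform bounds on two-point functions;
- asymptotics of mixed two-point functions for each normalisation.

### What is new

The contribution of this paper is a proof that uses none of these five ingredients. It quotes no result on multiplicative chaos, subcritical or critical. Its inputs are the textbook facts in Section 2.

For a Borel function $g$ on $\mathbb R$, define the signed measure
$$Z_s[g](dx)=w_s(X_s(x))\,g(Y_s(x))\,dx,\qquad w_s(r)=\sqrt{r/2}\;e^{2r-2s}.$$
Let $W$ be a linear Brownian motion from $0$, and let $T_\delta g(y)=\mathbb E g(y+W_\delta)$ be the heat semigroup. Our main estimate, Proposition 5, says that
$$Z_t[g]\approx Z_k[T_{t-k}g]\qquad\text{with error }O(k^{-1/3}),\text{ uniformly in }t\ge k.$$

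We prove it one unit of scale at a time. Points where $Y_s$ is large carry little weight and average out, because a single step has short-range dependence. Points where $Y_s$ is small have summable total weight on a likely event, by one Brownian bridge estimate.

For this to work, $T_{t-s}g$ must be small near $y=0$, so we take $g$ odd:
$$y,\qquad \sqrt t\,\operatorname{sgn}y,\qquad \theta^{-1}\sinh(\theta y)\,e^{-\theta^2t/2}\quad(\theta=2-\gamma).$$
These three choices give (a), (b) and (c). The factor $2$ in (c) comes from the identity $e^{\theta y}-e^{-\theta y}=2\sinh(\theta y)$, in which the second exponential is supercritical and contributes nothing.

Several ideas come from elsewhere. The Bessel description of circle local times, its change of measure, the use of a crude barrier, and the Fourier analysis of an exit angle are in [10, 11]. Conditioning on the endpoints of excursions is a method of Dembo, Peres, Rosen and Zeitouni [6]. Separating the particles near the critical line from the others is standard for branching processes [2, 15]. Odd reflection is the classical method of images.

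## 2. Conventions and classical facts

**Scaling.** Dilating the domain and the path by $e^b$ replaces $X_t(x)$ by $X_{t+b}(e^{-b}x)$. Up to this dilation and deterministic factors tending to $1$, the measures $m_t$, $\mu_t$, $m_t^\gamma$ become
$$e^{4b}m_{t+b},\qquad e^{4b}\big(\mu_{t+b}-2b(t+b)^{-1/2}m_{t+b}\big),\qquad e^{(2+\gamma^2/2)b}m^\gamma_{t+b}.$$
So the theorem is invariant under dilations, and we assume $x_0=0$ and $D\subset D(0,1/2)$. Then $D\subset D(x,1)\subset D(0,2)$ for every $x\in D$.

**Notation.** The scales $k,s,t$ in the estimates are larger than a fixed constant. We set
$$a_s=s^{1/24},\qquad \rho_s=s^8e^{-s},\qquad D_s=\{x\in D:\operatorname{dist}(x,\partial D)>\rho_s\}.$$
The total variation of a measure $\nu$ is $\|\nu\|$. A *test function* is a Borel map $f$ from $\overline D$ to the closed unit ball of a Euclidean space, so that $|\nu(f)|\le\|\nu\|$. Constants $c,C$ do not depend on the scales, on $f$, or on the dimension of that space. Vector values are used only to exclude atoms.

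We use the following facts; see [16], and [13] for Beurling's estimate.

**(F1) Tanaka's formula.** With $\varphi_{x,s}(z)=\log\max(|z-x|,e^{-s})$, the process $\varphi_{x,s}(B)-\frac12\ell_{x,s}$ is a martingale.

**(F2) Skew product and Ray–Knight theorems.** The process $\log(B-x)$ is a time change of a planar Brownian motion $\beta+i\beta'$, and $\ell_{x,s}$ is the local time of $\beta$ at $-s$. Start $B$ on $\partial D(x,e^{-s})$ and stop it on $\partial D(x,e^{h-s})$, where $h>0$. Then $(\sqrt{\ell_{x,s-h+q}})_{0\le q\le h}$ is distributed as the modulus of a planar Brownian motion from $0$. Also, $(\sqrt{\ell_{x,s+q}})_{q\ge0}$ is a zero-dimensional Bessel process, BES(0).

In particular, let $B_0=0$ and let $\tau_{x,R}$ be the exit time of $D(x,R)$, where $R>\max(|x|,e^{-s})$. By gambler's ruin, for $r\ge0$,
$$\mathbb P\big(\ell_{x,s}(\tau_{x,R})>r^2\big)=\min\Big(1,\frac{\log(R/|x|)}{s+\log R}\Big)\exp\Big(-\frac{r^2}{2(s+\log R)}\Big).\tag{1}$$

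**(F3) The process BES(0).** It is absorbed at $0$. A sum of squares of independent BES(0) processes is the square of a BES(0). Its semigroup $P_\delta$ satisfies, for $r>0$ and $H(0)=0$,
$$P_\delta H(r)=\mathbb E\Big[K(r+W)\Big(\frac r{r+W_\delta}\Big)^{1/2}H(r+W_\delta)\Big],$$
where $K(\omega)=\mathbf 1\{\min_{[0,\delta]}\omega>0\}\exp\big(-\frac38\int_0^\delta\omega_q^{-2}dq\big)$.

**(F4) Williams' decomposition.** Stop $W$ when it hits $h>0$. The time $S$ elapsed since its last zero is independent of the path up to that zero, and $\mathbb Ee^{-j^2S/2}=jh/\sinh(jh)$.

**(F5) Beurling's estimate.** If $x\in D$, $\operatorname{dist}(x,\partial D)\le\rho$ and $|z-x|\le\rho$, then $\mathbb P_z(|B_\tau-x|>\lambda\rho)\le C\lambda^{-1/2}$.

**(F6) Khas'minskii's lemma.** If $A$ is a nonnegative continuous additive functional and $\sup_z\mathbb E_zA_\tau\le M$, then $\mathbb Ee^{A_\tau/(2M)}\le2$.

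## 3. One-point estimates

Let $\tau^*$ be the exit time of $D(0,2)$, and let $X_q^*(x)=\sqrt{\ell_{x,q}(\tau^*)}$, so that $X_q\le X_q^*$.

**Lemma 1.** *The field $X^*$ has a continuous version. For this version, the events*
$$G_k=\{X_q^*(x)\le2q+a_s\ \text{ for all }x\in D,\ s\ge k,\ 0\le q\le s\}$$
*increase with $k$, and $\mathbb P(G_k)\to1$.*

*Proof.* For an integer $n\ge1$, give $R_n=\overline{D(0,1/2)}\times[n-1,n]$ the metric $e^n|x-x'|+|q-q'|$. Take $\zeta,\zeta'\in R_n$ at distance $d\le1$. Put $\psi=\varphi_\zeta-\varphi_{\zeta'}$ and $A=\ell_\zeta-\ell_{\zeta'}$. Then $|\psi|\le d$.

By (F1), $M=\psi(B)-\psi(B_0)-A/2$ is a martingale, and $\mathbb E_z\ell_\zeta(\tau^*)\le Cn$ for all $z$. Itô's formula for $\psi(B)^2$ gives
$$\mathbb E_z\langle M\rangle_{\tau^*}\le d^2+d\,\mathbb E_z[\ell_\zeta(\tau^*)+\ell_{\zeta'}(\tau^*)]\le Cnd.$$
By Doob's inequality there is $C_0$ such that $\mathbb P_z(\sup_{[0,\tau^*]}|A|\ge C_0\sqrt{nd})\le1/2$ for all $z$. Since $A$ is continuous and additive, iterating with the strong Markov property gives
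$$\mathbb P\big(|A_{\tau^*}|>\lambda\sqrt{nd}\big)\le Ce^{-c\lambda}.\tag{2}$$
Kolmogorov's criterion now provides the continuous version.

For $i\ge0$, let $\Gamma_i$ be a $2^{-i}n^{-3}$-net of $R_n$ with at most $C8^in^9e^{2n}$ points. Link each point of $\Gamma_{i+1}$ to a nearest point of $\Gamma_i$. If $C_1$ is large, (2) shows that the increment of $\ell_\cdot(\tau^*)$ along such a link exceeds $C_1(i+1)2^{-i/2}$ with probability at most $Ce^{-10(i+1)n}$. By (1) with $R=3$, a given point of $\Gamma_0$ has $X^*>2n+6\log n$ with probability at most $Cn^{-12}e^{-2n}$.

These probabilities are summable over all links, all points of $\Gamma_0$, and all $n$. By Borel–Cantelli and continuity, almost surely $\sup_{R_n}X^*\le2n+6\log n+C$ for all large $n$. Hence $X_q^*(x)-2q-6\log(1+q)$ is almost surely bounded above. The lemma follows because $a_s/\log s\to\infty$. ∎

We claim that, for $x\in D$, $s\ge k$ and $r\ge0$,
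$$\mathbb P(X_s(x)>r)\le\frac{\log(1/|x|)}s\,e^{-r^2/(2s)},\tag{3}$$
$$\mathbb P(X_s(x)>r,\ G_k)\le\frac{\log(1/|x|)}s\,e^{-r^2/(2s)}\cdot\frac{2a_s(a_s+2s-r)^+}s.\tag{4}$$
The first bound is (1) with $R=1$.

For the second, the path must hit $\partial D(x,e^{-s})$ before $\tau_{x,1}$, which has probability at most $\log(1/|x|)/s$. By (F2), the local times accumulated between that hit and $\tau_{x,1}$ are distributed as $(|\mathbf W_q|^2)_{q\le s}$, with $\mathbf W$ a planar Brownian motion. The event in (4) forces $|\mathbf W_s|>r$ and $|\mathbf W_q|\le2q+a_s$ for all $q\le s$.

Given $\mathbf W_s=z$, the component of $\mathbf W$ in the direction of $z$ is a Brownian bridge from $0$ to $|z|$. By the reflection principle, it stays below the line $2q+a_s$ with probability $1-\exp(-2a_s(a_s+2s-|z|)^+/s)$. This proves (4).

Cutting $(0,\infty)$ into unit intervals and using (3), we get for every Borel $F\ge0$
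$$\int_D\mathbb EF(X_s(x))\,dx\le F(0)+\frac Cs\sum_{n\ge0}e^{-n^2/(2s)}\sup_{(n,n+1]}F.\tag{5}$$
By (4), restricting the expectation to $G_k$ allows an extra factor $2a_s(a_s+2s-n)^+/s$ in the $n$-th term.

One majorant will serve for all three normalisations. For $\theta\in[0,1/2]$, let
$$U_s(y)=\min(1+|y|,\,1/\theta)\;e^{\theta|y|-\theta^2s/2}.$$
**All constants below are uniform in $\theta$.** Only part (c) needs $\theta>0$; for everything else one may read $U_s(y)=1+|y|$.

When $r\ge0$ and $y$ appear together, $y=2s-r$. Note that
$$e^{2r-2s}\,e^{\pm\theta y-\theta^2s/2}=e^{\gamma r-\gamma^2s/2}\qquad\text{for }\gamma=2\mp\theta.\tag{6}$$
The definitions and (6) give
$$U_{s'}(y+z)\le e^{2|z|}U_s(y)\qquad(s'\ge s),\tag{7}$$
$$w_s(r)U_s(y)\le Cs^{3/2}e^{2s-3y/2}\qquad(0\le y\le2s),\tag{8}$$
$$w_s(r)U_s(y)\le Ce^{3r-s}\qquad(r\ge0).\tag{9}$$

**Lemma 2.** *For $s\ge k$ and $q\in[s,s+1]$:*

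*(i) $\mathbb E\|Z_s[U_s]\|\le C\sqrt s$.*

*(ii) $\mathbb E\big[\|Z_s[U_s\mathbf 1_{y\le2a_s}]\|;\,G_k\big]\le Cs^{-4/3}$.*

*(iii) $\mathbb EZ_q[U_q](D\setminus D_s)\le Ce^{-s/2}$.*

*Proof.* (i) Apply (5) to $F(r)=w_s(r)U_s(2s-r)$, which vanishes at $0$. Put $y=2s-n$ and $z=|y|-\theta s$. By (7), the $n$-th term of the sum is at most
$$C\sqrt{n+1}\,\min(1+|y|,1/\theta)\,e^{-z^2/(2s)}.\tag{10}$$
Since $\min(\theta s,1/\theta)\le\sqrt s$, this is at most $C(s+|z|)^{1/2}(\sqrt s+|z|)e^{-z^2/(2s)}$. The sum is therefore $O(s^{3/2})$, which proves (i).

(ii) Now only the $O(a_s)$ terms with $-a_s\le y\le2a_s+1$ remain. Each is at most $C\sqrt s\,a_s$ by (10), and each gains a factor $Ca_s^2/s$. With the prefactor $C/s$, the total is at most $Ca_s^4s^{-3/2}=Cs^{-4/3}$.

(iii) Let $x\in D\setminus D_s$ and $|z-x|=e^{-q}$. By (F1) and (F5),
$$\mathbb E_z\ell_{x,q}(\tau)\le2(q+\log\rho_s)+C\le C\log s.$$
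The strong Markov property extends this bound to every $z$. By (F6), $\mathbb E\exp\big(X_q(x)^2/(C\log s)\big)\le2$, and hence $\mathbb Ee^{3X_q(x)}\le s^C$. Now use (9). ∎

## 4. From one scale to the next

In this section $s'=s+\delta$ with $0<\delta\le1$, and $f$ is a test function. The next lemma is the only decoupling argument in the paper.

**Lemma 3.** *Let $H$ be a bounded Borel function on $[0,\infty)$, and let $I=\int_D\mathbb E|H(X_{s'}(x))|\,dx$. Then*
$$\mathbb E\Big|\int_{D_s}f(x)\big\{H(X_{s'}(x))-P_\delta H(X_s(x))\big\}\,dx\Big|\le C\big(s^{-4}I+s^{20}e^{-2s}\|H\|_\infty\big).$$

*Proof.* Write $\rho=\rho_s=e^{h-s}$, where $h=8\log s$. Points with $|x|\le\rho$ contribute at most $2\pi\rho^2\|H\|_\infty$, so we discard them.

For any other $x\in D_s$, cut the path at its alternating hitting times of $\partial D(x,e^{-s})$ and $\partial D(x,\rho)$, beginning with the smaller circle. Call the pieces running from the smaller circle to the larger one *inner*. Call all other pieces, including the initial one, *outer*. Each piece is parametrised from time $0$.

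Let $\mathcal G_x$ be generated by the outer pieces, and let $N$ be the number of inner pieces before $\tau$. The inner pieces stay in $D$, so $N$ is $\mathcal G_x$-measurable, as are their endpoints. By the strong Markov property, given $\mathcal G_x$ the inner pieces are independent Brownian paths conditioned on their exit points from $D(x,\rho)$.

After an inner piece, the path leaves $D(x,1)$ before the next one with probability $h/s$. Hence $\mathbb P(N>s^3)\le Ce^{-s^2}$. At a cost of $Ce^{-s^2}\|H\|_\infty$, we may replace the expression in braces by
$$\Delta_x=\big\{H(X_{s'}(x))-P_\delta H(X_s(x))\big\}\mathbf 1_{N\le s^3}.$$

*Step 1: one inner piece.* Consider an unconditioned inner piece, with exit angle $\Theta$ and local time profile $\Lambda=(\ell_{x,s+q})_{q\ge0}$. By (F2), $\Lambda$ is a squared BES(0), and its law $\Pi$ does not depend on the starting point.

Let $\sigma$ be the duration of the piece in the clock of $\beta$. The profile is determined by $\beta$ up to its last visit to $-s$ before $\sigma$, and $\beta'$ is independent of $\beta$. So (F4) gives, for integers $j\ge1$,
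$$\big|\mathbb E[e^{ij\Theta}\mid\Lambda]\big|=\mathbb E[e^{-j^2\sigma/2}\mid\Lambda]\le\frac{jh}{\sinh(jh)}.$$
These bounds sum to $O(he^{-h})=O(s^{-7})$. Thus, given $\Lambda$, the angle has density $1+O(s^{-7})$ with respect to the uniform law. By Bayes' formula, given $\Theta$, the profile has density $1+O(s^{-7})$ with respect to $\Pi$.

*Step 2: the conditional mean.* On $\{N\le s^3\}$, the conditional law of the $N$ profiles given $\mathcal G_x$ therefore has density $1+O(s^{-4})$ with respect to $\Pi^{\otimes N}$. Their sum is $(X_{s+q}(x)^2)_{q\ge0}$.

Let $\mathbb Q$ denote expectation under $\Pi^{\otimes N}$. Under this law the sum is a squared BES(0), by (F3). Hence
$$\mathbb Q\Delta_x=0,\qquad \mathbb Q|\Delta_x|\le2\,\mathbb Q|H(X_{s'}(x))|\le C\,\mathbb E\big[|H(X_{s'}(x))|\,\big|\,\mathcal G_x\big].$$
With $\bar\Delta_x=\mathbb E[\Delta_x\mid\mathcal G_x]$, the density bound gives
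$$\int\mathbb E|\Delta_x|\,dx\le CI,\qquad\int\mathbb E|\bar\Delta_x|\,dx\le Cs^{-4}I.$$

*Step 3: orthogonality.* Put $O_x=\Delta_x-\bar\Delta_x$. Since $\bar\Delta_x$ depends only on $N$ and the endpoints of the first $N$ inner pieces, $O_x$ is a function of the list of these pieces.

If $|x-x'|>2\rho$, the corresponding list for $x'$ can be read from the outer pieces of $x$. Then $O_{x'}$ is $\mathcal G_x$-measurable, and $\mathbb E[O_xO_{x'}]=0$. For the remaining pairs, use $2|O_xO_{x'}|\le O_x^2+O_{x'}^2$. As $\mathbb EO_x^2\le\mathbb E\Delta_x^2\le2\|H\|_\infty\mathbb E|\Delta_x|$, we obtain
$$\mathbb E\Big|\int f(x)O_x\,dx\Big|^2\le4\pi\rho^2\int\mathbb EO_x^2\,dx\le C\rho^2\|H\|_\infty I.$$
The square root of the right side is at most $C(s^{-4}I+s^4\rho^2\|H\|_\infty)$, and $s^4\rho^2=s^{20}e^{-2s}$. ∎

Away from the critical line $Y=0$, a change of scale is therefore described by the heat semigroup.

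**Lemma 4.** *If $|g|\le U_{s'}$ and $g=0$ on $(-\infty,a_{s'}]$, then*
$$\mathbb E\big|Z_{s'}[g](f)-Z_s[T_\delta g](f)\big|\le Cs^{-3/2}.$$

*Proof.* By (7), $|T_\delta g|\le CU_s$. So Lemma 2(iii) lets us restrict both measures to $D_s$.

Put $H(r)=w_{s'}(r)g(2s'-r)$. By (8), $\|H\|_\infty\le Cs^{3/2}e^{2s-a_s}$. By Lemma 2(i), $I\le C\sqrt s$. Lemma 3 thus replaces the density $H(X_{s'})$ by $P_\delta H(X_s)$ at a cost of at most
$$C(s^{-7/2}+s^{22}e^{-a_s})\le Cs^{-3/2}.$$

By (F3) and the Cameron–Martin formula,
$$P_\delta H(r)=w_s(r)\,\mathbb E\big[\widetilde K\,g(y-W_\delta)\big],\qquad\widetilde K=K\big((r+2q+W_q)_{q\le\delta}\big).$$
Both sides vanish at $r=0$. For $r>0$ we have $0\le1-\widetilde K\le\frac32r^{-2}$ unless $\min_{[0,1]}W<-r/2$, an event of probability at most $2e^{-r^2/8}$. Hence $\|1-\widetilde K\|_{L^2}\le C\min(1,r^{-2})$. By Cauchy–Schwarz and (7),
$$|P_\delta H(r)-w_s(r)T_\delta g(y)|\le C\min(1,r^{-2})\,w_s(r)U_s(y).$$

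Set $r=X_s(x)$, integrate in $x$ and take expectations. The part $r\ge s/2$ contributes at most $Cs^{-2}\sqrt s$ by Lemma 2(i). The part $r<s/2$ contributes at most $Cs^{3/2}e^{-s/4}$ by (8). ∎

**Proposition 5.** *Let $t\ge k$ and $\kappa_s=\sqrt{t/(t-s+1)}$. Suppose that $|T_{t-s}g|\le2\kappa_sU_s$ for all $s\in[k,t]$. Then, for every test function $f$,*
$$\mathbb E\big[\,|Z_t[g](f)-Z_k[T_{t-k}g](f)|\,;\,G_k\big]\le Ck^{-1/3}.$$

*Proof.* Consider a step from $s$ to $s'=\min(s+1,t)$. Write $u=T_{t-s'}g=u_1+u_2$, where $u_2=u\mathbf 1_{y\le a_{s'}}$. Then
$$Z_{s'}[u]-Z_s[T_\delta u]=\big(Z_{s'}[u_1]-Z_s[T_\delta u_1]\big)+Z_{s'}[u_2]-Z_s[T_\delta u_2].$$
Lemma 4 bounds the bracket, and Lemma 2(ii) bounds the second term. For the third, Cauchy–Schwarz and (7) give
$$|T_\delta u_2(y)|\le C\kappa_{s'}U_s(y)\,\mathbb P(y+W_\delta\le a_{s'})^{1/2}\le C\kappa_{s'}U_s(y)\big(\mathbf 1_{y\le2a_s}+s^{-2}\big),$$
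so Lemma 2(i) and (ii) apply. In $L^1$ on $G_k$, the step therefore costs at most $C\kappa_{s'}s^{-4/3}$.

Sum over $s=k,k+1,\dots$ with $s<t$. The steps with $s'\le t/2$ have $\kappa_{s'}\le\sqrt2$ and cost at most $Ck^{-1/3}$ in total. The others cost at most $Ct^{-4/3}\sum\kappa_{s'}\le Ct^{-1/3}$. ∎

## 5. The three limits

### The limiting measures

For $\theta\in[0,1/2]$, put
$$v_s^\theta(y)=\theta^{-1}\sinh(\theta y)\,e^{-\theta^2s/2},\qquad v_s^0(y)=y.$$
Then $T_{t-s}v_t^\theta=v_s^\theta$ and $|v_s^\theta|\le U_s$. By Proposition 5 and Lemma 1, $Z_t[v_t^\theta](f)$ is Cauchy in probability. By Lemma 2(ii), the mass of the negative part of $Z_t[v_t^\theta]$ tends to $0$ in probability.

Choose a sequence of scales along which these convergences are almost sure, for $f$ in a countable dense subset of $C(\overline D)$ containing $1$. Along this sequence, the positive parts converge weakly on $\overline D$ to a random finite positive measure $\nu^\theta$. Fatou's lemma gives, for continuous test functions and all large real $k$,
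$$\mathbb E\big[\,|\nu^\theta(f)-Z_k[v_k^\theta](f)|\,;\,G_k\big]\le Ck^{-1/3}.\tag{11}$$

This inequality is preserved under pointwise limits of test functions, by dominated convergence and Fatou's lemma. It therefore holds for all test functions. Taking $f=\mathbf 1_{\partial D}$ shows that $\nu^\theta$ is carried by $D$. Letting $k\to\infty$ shows that $Z_k[v_k^\theta](f)\to\nu^\theta(f)$ in probability for every bounded Borel $f$.

Define $\mu=\nu^0$. Thus
$$Z_t[y](f)\to\mu(f)\quad\text{in probability}.\tag{12}$$

On $G_k$ we have $X_k\le3k$ almost everywhere. Hence, for a deterministic constant $C_k$,
$$\text{on }G_k,\text{ the density of }Z_k[g]\text{ is bounded by }C_k\sup_{|y|\le2k}|g(y)|.\tag{13}$$

### The Seneta–Heyde normalisation

Take $\theta=0$ and $g_t=\sqrt t\,\operatorname{sgn}$. Then
$$T_{t-s}g_t(y)=\sqrt t\,\operatorname{sgn}(y)\,\mathbb P(|W_{t-s}|\le|y|).$$
Its modulus is at most $\sqrt t\min(1,|y|/\sqrt{t-s})\le2\kappa_s(1+|y|)$, so Proposition 5 applies.

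For fixed $k$, $T_{t-k}g_t(y)\to\sqrt{2/\pi}\,y$ locally uniformly as $t\to\infty$. Use (13) and (11), letting first $t\to\infty$ and then $k\to\infty$. This gives $Z_t[g_t](f)\to\sqrt{2/\pi}\,\mu(f)$ in probability.

Finally $0\le\sqrt t-g_t\le2\sqrt t\,\mathbf 1_{y\le0}$. By Lemma 2(ii), $\mathbb E[\|Z_t[\sqrt t-g_t]\|;G_k]\le Ct^{-5/6}$. Hence
$$Z_t[\sqrt t](f)\to\sqrt{2/\pi}\,\mu(f)\quad\text{in probability}.\tag{14}$$

### The subcritical measures

For fixed $k$, $v_k^\theta\to v_k^0$ locally uniformly as $\theta\downarrow0$. Since (11) is uniform in $\theta$, (13) gives
$$\nu^\theta(f)\to\mu(f)\quad\text{in probability as }\theta\downarrow0.\tag{15}$$

Now fix $\theta>0$ and write
$$e^{\theta y-\theta^2t/2}=2\theta\,v_t^\theta(y)+e^{-\theta y-\theta^2t/2}.$$
On $G_k$ we have $Y_t\ge-a_t$ for $t\ge k$. So the last term contributes mass at most $e^{\theta a_t-\theta^2t/2}\|Z_t[1]\|$. This tends to $0$ in mean, since $\mathbb E\|Z_t[1]\|\le C\sqrt t$ by the case $\theta=0$ of Lemma 2(i). Therefore
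$$Z_t[e^{\theta y-\theta^2t/2}](f)\to2\theta\,\nu^\theta(f)\quad\text{in probability}.\tag{16}$$

### Proof of (a), (b) and (c)

It remains to replace $\sqrt{X_t/2}$ by $\sqrt t$. By (6), the measures $\mu_t$, $m_t$ and $m_t^\gamma$ have density $\sqrt t\,e^{2X_t-2t}g(Y_t)$, where $g$ is the function in (12), (14) and (16) respectively. In the last case $\theta=2-\gamma$. In the first two cases set $\gamma=2$.

On the set $\{x:|X_t(x)-\gamma t|\le t^{2/3}\}$, this density equals $\sqrt{2/\gamma}+O(t^{-1/3})$ times the density of $Z_t[g]$. The limits above show that $\|Z_t[g]\|$ is bounded in probability.

Off this set, both densities are at most $C(t+X_t)^2e^{\gamma X_t-\gamma^2t/2}$ in modulus. By (5), the expected integral of this bound off the set is at most
$$Ct^2e^{-\gamma^2t/2}+\frac Ct\sum_{n\ge0:\ |n-\gamma t|\ge t^{2/3}-1}(t+n)^2e^{-(n-\gamma t)^2/(2t)},$$
which tends to $0$.

So each of the three measures differs from $\sqrt{2/\gamma}\,Z_t[g]$ by a measure whose total variation tends to $0$ in probability. Now (12) and the vanishing of the negative part of $Z_t[y]$ give (a), and (14) gives (b). By (16), $m_t^\gamma$ converges to
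$$m^\gamma=2(2-\gamma)\sqrt{2/\gamma}\;\nu^{2-\gamma},$$
and (15) gives (c). ∎

## 6. Properties of the limit

The measure $\mu$ is finite by construction. In this section $\theta=0$.

### No atoms

Partition $\overline D$ by dyadic squares $Q$ of side $2^{-n}$, and take the vector-valued test function $f=(\mathbf 1_Q)_Q$. Every atom of $\mu$ has mass at most $|\mu(f)|=(\sum_Q\mu(Q)^2)^{1/2}$.

By (13), $|Z_k[y](f)|\le2kC_k2^{-n}$ on $G_k$. Letting $n\to\infty$ in (11) gives
$$\mathbb E\Big[\sup_x\mu(\{x\});\,G_k\Big]\le Ck^{-1/3}.$$
The events $G_k$ increase to an event of probability one, so $\mu$ almost surely has no atoms.

### Infinite mean

Here we use the fact that Lemma 4 holds without restriction to $G_k$. For $k\le s\le t$, put
$$u_s(y)=\mathbb E\big[y+W_{t-s}\,;\ y+W_{q-s}>a_q\text{ for all }q\in[s,t]\big].$$
Then $u_s=0$ on $(-\infty,a_s]$. By the Markov property, $0\le u_s\le T_{s'-s}u_{s'}$ for $s\le s'\le t$.

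For $y>a_s$, let $\sigma$ be the first $q\ge s$ with $y+W_{q-s}=a_q$. Optional stopping gives
$$u_s(y)=y-\mathbb E[a_\sigma;\sigma\le t].$$
In particular $u_s\le y^+\le U_s$. Also, $\sigma-s$ is at most the hitting time of $-y$ by $W$, which has the law of $y^2/W_1^2$. Hence $\mathbb Ea_\sigma\le a_s+Cy^{1/12}$. It follows that $u_k(y)\ge y/2$ for $y\ge\sqrt k$ and $k$ large, uniformly in $t$.

Apply Lemma 4 to $g=u_{s'}$ at each step from $k$ to $t$, and use $T_\delta u_{s'}\ge u_s$. Summing the errors gives
$$\mathbb E\big(Z_k[u_k](D)-Z_t[u_t](D)\big)^+\le C.$$
Let $V_k=Z_k[\frac12y\mathbf 1_{y\ge\sqrt k}](D)$. Then $V_k\le Z_k[u_k](D)$, while $Z_t[u_t](D)\le Z_t[y^+](D)$, which tends to $\mu(D)$ in probability. By Fatou's lemma $\mathbb E(V_k-\mu(D))^+\le C$, so
$$\mathbb E\mu(D)\ge\mathbb EV_k-C.$$

To bound $\mathbb EV_k$ from below, choose $b>0$ with $D(0,3b)\subset D$. For $b/2<|x|<b$ we have $D(x,2b)\subset D\subset D(x,1)$. By (1), for such $x$ and $r\in[k,3k]$,
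$$\frac ck\,e^{-r^2/(2k)}\le\mathbb P(X_k(x)>r)\le\frac Ck\,e^{-r^2/(2k)}.$$
Increasing $r$ by $J$ multiplies the upper bound by at most $e^{-J}$. So, for a large fixed $J$ and all $r\in[k,2k]$,
$$\mathbb P(r<X_k(x)\le r+J)\ge\frac c{2k}\,e^{-r^2/(2k)}.$$

The interval $[2k-2\sqrt k,\,2k-\sqrt k]$ contains at least $c\sqrt k$ disjoint intervals $(r,r+J]$. Each contributes to $\mathbb EV_k$ at least
$$c\sqrt k\cdot\sqrt k\cdot k^{-1}e^{-(2k-r)^2/(2k)}\ge ce^{-2}.$$
Thus $\mathbb EV_k\ge c\sqrt k$, and $\mathbb E\mu(D)=\infty$.

### Positivity

Let $E_n$ be the event that the limit measure for the domain $D(0,1/n)$, built from the same path, is nonzero. By scaling, all $E_n$ have the same probability $p$. The mean mass is infinite, so $p>0$.

The measure $m_t$ increases with the domain. By (b), up to null sets, $E_{n+1}\subset E_n\subset\{\mu(D)>0\}$ for large $n$.

The event $E_n$ depends only on the path up to its exit from $D(0,1/n)$, and these exit times decrease to $0$. By Blumenthal's zero–one law, $p=\mathbb P(\bigcap_nE_n)$ is $0$ or $1$. Hence $p=1$, and $\mu(D)>0$ almost surely. This completes the proof of the theorem. ∎
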